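# Optimal de-multiplexing of relay-synchronized multiplex networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror layers of a multiplex can synchronize through a relay layer, and simulations indicate that this state survives when the hubs lose their inter-layer links. Here we determine how many links can be removed, and which ones. We start from a criterion for global relay synchronization, valid for any number of layers and any relay, which is necessary and sufficient for a class of oscillators that includes Thomas' chaotic system. We prove a lower bound on the number of removable links that depends only on the degrees, holds on every graph, and is asymptotically best possible. On uncorrelated layers we characterize all removable sets up to an explicit error, which vanishes as the mean degree grows. When both couplings act through the same matrix, removing hubs first is then optimal up to twice the critical inter-layer coupling. Beyond that value the optimal order can reverse, and the hub-first rule can need arbitrarily many times more links than necessary. At fixed mean degree we obtain the leading asymptotics for strong intra-layer coupling and, on scale-free layers, for weak intra-layer coupling.

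## I. Introduction

Distant parts of a system often act in unison without being connected to each other. In relay synchronization, two units lock through an intermediary that follows a different trajectory [1]. Leyva *et al.* [2] showed that whole layers of a multiplex can do the same. They derived a necessary condition in terms of a transverse Lyapunov exponent, and found numerically that hubs can be de-multiplexed while low degree nodes cannot.

Later studies considered delays, rewired layers and weighted links [3–5], and Ref. [6] gives a recent review. The closest analytical work is by Rakshit *et al.* [7], who obtained invariance conditions, local and global stability conditions, and the variational equation of a de-multiplexed stack. Such conditions test a given pattern of links. They do not identify the best pattern.

A parallel question arises in pinning control. There, low degree nodes can be better targets than hubs [8,9], and the optimal choice is NP-hard in general [10]. Liu, Fan, Pan and Lü [11] solved the problem for infinite gain after replacing the network by its annealed average. They found that one should pin both ends of the degree distribution, and tested the replacement numerically.

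In this work we treat finite coupling on the actual, quenched network. The main results are a sharp degree law for arbitrary graphs (Theorem 3) and a characterization of the removable sets on uncorrelated graphs (Theorem 4). The latter shows when the rule of Ref. [2] is optimal and when it fails. Theorems 2 and 5 cover strong and weak coupling at fixed mean degree. All results are analytical.

## II. Results

### A. Model

Consider layers $k=-M,\dots,M$, each with $N$ oscillators $u_i^k\in\mathbb R^n$:

$$
\dot u_i^k=f_k(u_i^k)-\sigma_k\sum_jL^k_{ij}Gu_j^k+\lambda p_i\sum_{|l-k|=1}H(u_i^l-u_i^k). \tag{1}
$$

The fields $f_k=f_{-k}$ are $C^1$. The outer layers ($k\ne0$) share a coupling $\sigma>0$ and an undirected graph, with adjacency matrix $A$, degrees $d_i$ and Laplacian $L$. The relay $k=0$ has its own dynamics, graph and coupling. We set $p_i=0$ on the set $R$ of de-multiplexed nodes and $p_i=1$ elsewhere.

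The relay cancels from the differences $\delta_i^k=u_i^k-u_i^{-k}$, $k=1,\dots,M$, which obey exactly

$$
\dot\delta_i^k=J_i^k(t)\delta_i^k-\sigma\sum_jL_{ij}G\delta_j^k-\lambda p_i\sum_lT_{kl}H\delta_i^l. \tag{2}
$$

Here $J_i^k$ is the average of $Df_k$ over the segment joining $u_i^{-k}$ to $u_i^k$. The matrix $T$ is tridiagonal, with diagonal $(2,\dots,2,1)$ and off-diagonal entries $-1$. Its lowest eigenvalue and the corresponding eigenvector are

$$
\omega=4\sin^2\frac{\pi}{4M+2},\qquad s_k=\sin\frac{k\pi}{2M+1}>0 .
$$

We call relay synchronization *global* if $\|\delta(t)\|\le Ce^{-\Lambda t}\|\delta(0)\|$ along all solutions, for some constants $C,\Lambda>0$.

The oscillators enter through two numbers. The first, $a$, is the damping that an unlinked node needs. The second, $b$, is the damping that a linked node can spare.

**Hypothesis (H).** For all $a'>a$ and $b'<b$ there are symmetric positive definite matrices $Q_0,Q_1$ and a number $\rho>0$ with the following properties. The matrix $\Gamma=Q_0G=Q_1G$ is symmetric positive semidefinite, and for all $u,v$ and $k\neq0$,

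$$
\begin{aligned}
&v^TQ_1Hv\ge0,\qquad v^TQ_0[Df_k(u)-a'G]v\le-\rho\|v\|^2,\\
&v^TQ_1[Df_k(u)-\lambda\omega H+b'G]v\le-\rho\|v\|^2 .
\end{aligned}
$$

For $G=H$ one takes $Q_0=Q_1$ and $b=\lambda\omega-a$. In particular, every field with bounded Jacobian satisfies (H) when $G=H=I$.

We call the oscillators *dominated* if:

- all $f_k$ vanish at the origin, and the outer ones share an irreducible Jacobian $J$ there;
- for $k\ne0$ and all $u$, $|(Df_k)_{rs}|\le J_{rs}$ when $r\ne s$, and $(Df_k)_{rr}\le J_{rr}$;
- either $G=H=I$, or $G$ projects on one coordinate and $H$ is diagonal and nonnegative;
- $a$ and $b$ are such that $J-aG$ and $J-\lambda\omega H+bG$ have leading eigenvalue zero.

An example is Thomas' system [12], which displays chaos at small $\mu$. With a different parameter $\nu_k$ in each pair of layers it reads

$$
f_k(x,y,z)=\nu_k^{-1}(\sin\nu_ky,\ \sin\nu_kz,\ \sin\nu_kx)-\mu(x,y,z).
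$$

For $G=H=I$ it has $a=1-\mu$. For the coupling scheme of Ref. [2], through $z$ within layers and $y$ between them, it has $a=\mu^{-2}-\mu$ and $b=\mu-1/[\mu(\mu+\lambda\omega)]$.

Put $\alpha=a/\sigma$ and $\beta=b/\sigma$, and define

$$
K(R)=L+\operatorname{diag}(V_i),\qquad V_i=\begin{cases}-\alpha,&i\in R,\\ \beta,&i\notin R.\end{cases} \tag{3}
$$

**Theorem 1.** *Under (H), relay synchronization is global if $K(R)$ is positive definite. Dominated oscillators satisfy (H), and for them the condition is also necessary.*

*Proof.* Sufficiency follows the usual Lyapunov argument for partial and pinning synchronization [13,14]. Choose $a',b'$ so close to $a,b$ that the corresponding matrix $K'$ is still positive definite. For $E=\frac12\sum_{i,k}(\delta_i^k)^TQ_{p_i}\delta_i^k$, Eq. (2) and $T\succeq\omega I$ give

$$
\dot E\le-\rho\|\delta\|^2-\sigma\sum_k(\delta^k)^T(K'\otimes\Gamma)\delta^k\le-\rho\|\delta\|^2 .
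$$

In the dominated case, $J-a'G$ and $J-\lambda\omega H+b'G$ have nonnegative off-diagonal entries and are stable, by Perron–Frobenius theory. They therefore admit positive diagonal Lyapunov matrices $Q_0,Q_1$ [15]. If $G$ is a coordinate projection, rescale these so that $Q_0G=Q_1G=G$. If $G=H=I$, one matrix serves for both. The last two quadratic forms in (H) can only increase when $Df_k$ is replaced by $J$ and $v$ by its entrywise modulus. This proves (H).

For necessity, take positive null vectors $e_0$ of $J-aG$ and $e_1$ of $J-\lambda\omega H+bG$, scaled so that $Ge_0=Ge_1=g$. If $K(R)$ is not positive definite, it has an eigenvector $v\ge0$ with eigenvalue $-\kappa\le0$. At the origin, Eq. (2) has a constant matrix $\mathcal A$ with nonnegative off-diagonal entries. The vector $\zeta_i^k=v_is_ke_{p_i}$ satisfies $(\mathcal A\zeta)_i^k=\sigma\kappa v_is_kg\ge0$. Hence $e^{t\mathcal A}\zeta\ge\zeta$ for all $t\geq0$, which contradicts the exponential bound for solutions starting near the origin. ∎

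From now on $a,b>0$, so the full multiplex synchronizes. We call $R$ *removable* if $K(R)$ is positive definite, and write $r^*$ for the largest size of a removable set. For dominated oscillators, $r^*$ is exactly the largest number of nodes that can be de-multiplexed. Under (H) alone it is a guaranteed number. We also set

$$
q=\frac{\beta}{\alpha+\beta}.
$$

When $G=H$, we have $q=1-\lambda_c/\lambda$, where $\lambda_c=a/\omega$ is the critical coupling of the full multiplex.

We will use one standard fact [15]. A symmetric matrix $K$ with nonpositive off-diagonal entries is positive definite if and only if $K\psi>0$ for some vector $\psi>0$. In that case $K^{-1}$ is entrywise nonnegative.

### B. Layers with arbitrary topology

We begin with the obstructions to de-multiplexing and with strong intra-layer coupling.

**Theorem 2.** *A removable set satisfies $d_i>\alpha$ for all $i\in R$, $|R|<qN$, and*

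$$
\sum_{i:\,d_i>0}d_i\ln(1+V_i/d_i)\ge0. \tag{4}
$$

*On every connected graph, $r^*\ge N\left[q-\tfrac32(\alpha+\beta)\right]-1$.*

*Proof.* The first two bounds, familiar in pinning control, follow from $K_{ii}>0$ and $\mathbf 1^TK\mathbf 1>0$. For Eq. (4), take $\psi>0$ with $K\psi>0$. Concavity of the logarithm gives

$$
d_i\ln[(1+V_i/d_i)\psi_i]\ge\sum_jA_{ij}\ln\psi_j .
$$

The terms in $\psi$ cancel on summing over $i$.

For the lower bound we use Sekanina's ordering [16]. Walk around a rooted spanning tree, crossing each edge twice. List nodes of even depth at their first visit and nodes of odd depth at their last. Every unlisted visit is next to a listed one, so consecutive listed nodes are at most three steps apart. With the nodes relabeled in this order, every vector $v$ satisfies

$$
D^2:=\sum_j(v_{j+1}-v_j)^2\le6\,v^TLv .
$$

By rounding $jr/N$ to the nearest integer, choose a set $R$ of size $r$ such that $|R\cap[1,j]|$ is within $1/2$ of $jr/N$ for all $j$. Summation by parts gives $\sum_{j\in R}v_j^2\le(r/N)\|v\|^2+D\|v\|$. Therefore

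$$
\begin{aligned}
v^TKv&\ge \tfrac16D^2+(\alpha+\beta)\left[(q-r/N)\|v\|^2-D\|v\|\right]\\
&\ge(\alpha+\beta)\left[q-r/N-\tfrac32(\alpha+\beta)\right]\|v\|^2 .
\end{aligned}
$$

Take the largest $r$ for which the last bracket is positive. ∎

Thus $r^*/N=q-O(1/\sigma+1/N)$, uniformly over connected graphs. At bounded mean degree $\langle d\rangle$ the order $1/\sigma$ is exact. Indeed, for $\alpha,\beta\le1$, Eq. (4) and the inequality $\ln(1+z)\le z-z^2/4$ on $(-1,1]$ give

$$
q-\frac{r^*}{N}\ge\frac{\min(\alpha,\beta)^2}{4(\alpha+\beta)\langle d\rangle}.
$$

At weaker coupling the degrees matter, and a single poorly linked region can make $K$ indefinite. The next lemma repairs all such regions at a cost set by their total defect. This makes our estimates uniform in $N$. The lemma holds for any weighted Laplacian.

**Lemma 1.** *Suppose that $K(R)\psi\ge\eta\mathbf 1_R-e$ entrywise, with vectors $\psi,e\ge0$ and a number $\eta>0$. Then $R$ becomes removable after deleting at most $\sum_ie_i/(q\eta)$ of its nodes.*

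*Proof.* Let $h=(L+\beta I)^{-1}e\ge0$, so that $\sum h_i=\sum e_i/\beta$. Keep the set $R'=\{i\in R:(\alpha+\beta)h_i<\eta\}$. At most $(\alpha+\beta)\sum h_i/\eta=\sum e_i/(q\eta)$ nodes are lost. Since $K(R')\psi\ge K(R)\psi$,

$$
[K(R')(\psi+h)]_i\ge[\eta-(\alpha+\beta)h_i]\,\mathbf 1_{R'}(i).
$$

The right side is positive on $R'$ and zero elsewhere. Outside $R'$ we have $[K(R')\mathbf 1]_i=\beta$. Adding a small positive constant to $\psi+h$ therefore gives a positive vector with positive image. ∎

**Theorem 3.** *Let $\phi(d)=q(1-\alpha/d)$ for $d>\alpha$, and $\phi(d)=0$ otherwise. For every simple graph, all $\alpha\ge2$ and all $\beta>0$,*

$$
r^*\ge\sum_i\phi(d_i)-3N\sqrt{\frac{\ln\alpha}{\alpha}} . \tag{5}
$$

*For every disjoint union of cliques, $r^*\le\sum_i\phi(d_i)+N/\alpha$.*

*Proof.* Put $\theta=\sqrt{\ln\alpha/(2\alpha)}$ and $\eta=\theta\alpha$. We may assume $q>3\theta$, since otherwise Eq. (5) is trivial. Place the nodes in $R$ independently, with probabilities $x_j=\max\{\phi(d_j)-3\theta,0\}$. Set $\psi_j=(d_j+2\eta)/(d_j+V_j)$. Then

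$$
(K\psi)_i=2\eta-Y_i,\qquad Y_i=\sum_jA_{ij}(\psi_j-1).
$$

We claim that $\mathbb E\,e^{2\theta(\psi_j-1)}\le1$. For $j\notin R$ we have $\psi_j-1=-v_j$, where $v_j=(\beta-2\eta)/(d_j+\beta)\in(0,1)$. This settles the case $x_j=0$. Otherwise let $w_j$ be the increase of $\psi_j$ when $j$ enters $R$. Then

$$
\frac{v_j}{w_j}=\frac{\beta-2\eta}{\alpha+\beta}\cdot\frac{d_j-\alpha}{d_j+2\eta}\ge\phi(d_j)-2\theta=x_j+\theta .
$$

Using $v_j<1$ and $z/(e^z-1)\ge1-z/2$, we obtain

$$
x_j\le\frac{v_j}{w_j}(1-\theta w_j)\le\frac{2\theta v_j}{e^{2\theta w_j}-1}.
$$

Hence $\mathbb E\,e^{2\theta(\psi_j-1)}\le e^{-2\theta v_j}(1+2\theta v_j)\le1$, as claimed.

By independence, $\mathbb E\,e^{2\theta Y_i}\le1$. Since $\max(y,0)\le e^{2\theta y-1}/(2\theta)$ and $2\theta\eta=\ln\alpha$, the defect $\max(Y_i-\eta,0)$ has mean at most $1/(2e\theta\alpha)$. Lemma 1 therefore deletes on average at most

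$$
\frac{N}{2e\theta\alpha\,q\eta}\le\frac{2\theta N}{3e\ln^2\alpha}\le\theta N
$$

nodes. Some outcome leaves a removable set of size at least $\sum\phi(d_i)-4\theta N$, which implies Eq. (5).

A clique on $s$ nodes has $L=sI-\mathbf 1\mathbf 1^T$. A set of $r\ge1$ of its nodes is removable exactly when $s>\alpha$ and $r/(s-\alpha)+(s-r)/(s+\beta)<1$, that is, when $r<s\phi(s)$. The upper bound follows because $s=d_i+1$ and $\phi$ has slope at most $1/\alpha$. ∎

Theorem 3 is an analogue of the Caro–Wei bound for independent sets, and its proof uses the method of alterations [17]. For $G=H$ it gives a simple rule: de-multiplex a node of degree $d>a/\sigma$ with probability just below

$$
\left(1-\frac{\lambda_c}{\lambda}\right)\left(1-\frac{a}{\sigma d}\right).
$$

When degrees are large and $\sigma d$ is of order one, this rule works on every graph after a vanishing fraction of repairs. The cliques show that no larger function of the degree can be guaranteed.

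### C. Layers with uncorrelated topology

Well-mixed layers can do better. Let $W=\sum_id_i>0$, and consider first the annealed Laplacian $\bar L=\operatorname{diag}(d_i)-dd^T/W$. Its matrix (3) is diagonal minus rank one. It is positive definite exactly when all $d_i+V_i>0$ and $\sum_id_i^2/(d_i+V_i)<W$. Equivalently, $d_i>\alpha$ on $R$ and

$$
\sum_{i\in R}c(d_i)<q\sum_{i=1}^N\frac{d_i}{d_i+\beta},\qquad c(d)=\frac1{(1-\alpha/d)(1+\beta/d)} . \tag{6}
$$

We call such a set *affordable*. The limit $\beta\to\infty$ of Eq. (6) is the characteristic condition of Ref. [11]. Similar rank-one budgets appear in optimal vaccination [18].

We measure the distance between two Laplacians by the cut norm [19],

$$
\varepsilon(L,L')=\frac1N\max_{x,y\in[-1,1]^N}|x^T(L-L')y| .
$$

This distance ignores rare regions, so it does not control the lowest eigenvalue of $K$. It does control the number of links that must be restored.

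**Lemma 2.** *Let $L,L'$ be weighted Laplacians at distance $\varepsilon>0$, and let $0<\eta\le\alpha+\beta$. A set that is removable for $(L',\alpha+\eta,\beta)$ becomes removable for $(L,\alpha,\beta)$ after deleting at most $2N[2\varepsilon/(q^2\eta)]^{2/3}$ nodes.*

*Proof.* Write $K'$ for the matrix (3) with data $(L',\alpha,\beta)$. Then $K'(R)$ is a convex combination of the positive definite matrix at $\alpha+\eta$ and of $L'+\beta I$, the latter with weight $\eta/(\alpha+\beta+\eta)$. Hence $K'(R)\succeq\kappa I$, where $\kappa=q\eta/2$. The vector $\psi^0=\kappa K'(R)^{-1}\mathbf 1$ is thus nonnegative, and $\|\psi^0\|^2\le N$.

Truncate it to $\psi=\min(\psi^0,\Psi)$. Obtain $R_1$ from $R$ by deleting the nodes with $\psi_i^0>\Psi$, of which there are at most $N/\Psi^2$.

At an untruncated node, $[K'(R_1)\psi]_i\ge\kappa$, because only the other entries have decreased. A truncated node lies outside $R_1$ and maximizes $\psi$, so there $[K'(R_1)\psi]_i\ge0$. It follows that

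$$
K(R_1)\psi\ge\kappa\mathbf 1_{R_1}-|(L-L')\psi| .
$$

The entries of the last vector sum to at most $\varepsilon N\Psi$. Lemma 1 deletes at most $\varepsilon N\Psi/(q\kappa)$ further nodes. Now choose $\Psi=(q\kappa/\varepsilon)^{1/3}$. ∎

**Theorem 4.** *For any graph with at least one edge, let $\varepsilon=\varepsilon(L,\bar L)$ and*

$$
\Delta=1+C_q(\varepsilon/\alpha)^{2/5}N,
$$

*where $C_q$ depends only on $q$. Every affordable set becomes removable, and every removable set becomes affordable, after deleting at most $\Delta$ nodes.*

*In particular, rank the nodes with $d_i>\alpha$ by increasing value of*

$$
\left|\frac1{d_i}-\frac12\left(\frac1\alpha-\frac1\beta\right)\right| . \tag{7}
$$

*The longest affordable initial segment of this ranking has size within $\Delta$ of $r^*$.*

*Proof.* We first show that a set $R$ affordable at $\alpha$ becomes affordable at $\alpha+\eta$ after at most $1+\eta\beta N/\alpha^2$ deletions. Put $g_i(\alpha)=(\alpha+\beta)c(d_i)$. Equation (6) reads $\sum_Rg_i<\beta\sum_id_i/(d_i+\beta)$. Its right side is independent of $\alpha$ and at most $\beta N$. Moreover

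$$
\frac1{g_i(\alpha)}=\frac{(1+\beta/d_i)^2}{\alpha+\beta}-\frac{1+\beta/d_i}{d_i}.
$$

Since $d_i>\alpha$, this expression drops by at most $\eta/\alpha^2$ when $\alpha$ increases by $\eta$.

Give each node of $R$ the weight $x_i=g_i(\alpha)/g_i(\alpha+\eta)$, or zero if $d_i\le\alpha+\eta$. The weighted cost at $\alpha+\eta$ is within the budget, and

$$
\sum_{R}(1-x_i)\le\frac{\eta}{\alpha^2}\sum_Rg_i(\alpha)\le\frac{\eta\beta N}{\alpha^2}.
$$

The $\lfloor\sum x_i\rfloor$ nodes of $R$ that are cheapest at $\alpha+\eta$ cost no more than the weighted total. This proves the claim.

Now take $\eta=\alpha(\varepsilon/\alpha)^{2/5}$. If $\eta>\alpha/2$, the theorem is trivial with $C_q\ge2$. Otherwise, move an affordable set to $\alpha+\eta$ as above and transfer it to $L$ by Lemma 2. Conversely, transfer a removable set to $\bar L$ at $\alpha-\eta$, and then move it back to $\alpha$. In both cases the total loss is at most $\Delta$.

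Finally, a largest affordable set consists of the cheapest nodes. The function $1/c$ is a downward parabola in $1/d$ with vertex at $(1/\alpha-1/\beta)/2$, which gives the ranking (7). ∎

The ranking does not depend on the degree distribution, and it changes character at $b=a$. For $G=H$ this is the point

$$
\lambda=2\lambda_c .
$$

For $b\le a$, Eq. (7) is precisely the descending degree order used in Ref. [2]. For $b>a$, removal starts at the finite degree $2ab/[\sigma(b-a)]$ and spreads in both directions. The reason is that hubs are not free: $c(d)$ tends to $1$ as $d\to\infty$, and it dips below $1$ exactly when $b>a$.

### D. Robustness

We now apply these results to the Erdős–Rényi (ER) and scale-free (SF) layers of Ref. [2]. Statements hold with probability tending to one as $N\to\infty$, and this limit is always taken first.

For SF layers we use the preferential attachment graph of Ref. [20], with $m$ edges per new node. Its loops number $O(\ln N)$ on average and are discarded. The fraction of nodes with degree at least $d\ge m$ tends to $m(m+1)/[d(d+1)]$ [20].

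Let $e(S)$ be the number of edges inside a node set $S$, and $\operatorname{vol}S$ the sum of its degrees. By polarization, $N\varepsilon(L,\bar L)$ is at most a constant times

$$
\max_S\left|2e(S)-(\operatorname{vol}S)^2/W\right| .
$$

For ER layers with $\langle d\rangle\ge1$, Bernstein's inequality and a union bound over $S$ give $\varepsilon=O(\langle d\rangle^{1/2})$. For SF layers with $m\geq2$, Rybarczyk and Sulkowska [21] proved that there is a deterministic set function $\chi$ for which $e(S)-\chi(S)^2$ and $\operatorname{vol}S-2\sqrt{mN}\,\chi(S)$ are both $O(N\sqrt{m\ln m})$, uniformly in $S$. Hence $\varepsilon=O(\sqrt{m\ln m})$. In both cases $\Delta/N\to0$ when $\langle d\rangle\to\infty$ at fixed $\sigma\langle d\rangle$.

ER degrees concentrate in this limit, so Theorem 4 gives

$$
r^*/N\to q\max\{1-a/(\sigma\langle d\rangle),\,0\}. \tag{8}
$$

For SF layers put $\hat\alpha=\alpha/m$ and $\hat\beta=\beta/m$. The variable $x=m/d$ has limiting density $2x$ on $(0,1)$. Since this law has no atoms, the greedy set converges to the interval $(x_-,x_+)$ obtained by intersecting $(0,1)$ with an interval centered at

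$$
x_0=\frac{\sigma m}{2}\left(\frac1a-\frac1b\right).
$$

Integrating Eq. (6) fixes its width, with $x_+<1/\hat\alpha$, and yields

$$
\frac{r^*}{N}\to x_+^2-x_-^2,\qquad F(x_+)-F(x_-)=1-\frac{\ln(1+\hat\beta)}{\hat\beta}, \tag{9}
$$

where $F(x)=-\hat\alpha^{-1}\ln(1-\hat\alpha x)-\hat\beta^{-1}\ln(1+\hat\beta x)$.

The fraction (9) is always positive, whereas (8) vanishes for $\sigma\langle d\rangle\le a$. SF layers are therefore more robust than ER layers at weak coupling.

By Theorem 4, hub-first removal is described by Eq. (9) with $x_-$ forced to be zero, up to a vanishing fraction of repairs. It is strictly suboptimal whenever the true $x_-$ is positive. This is so for all $x_0\ge1/2$, because $x_-=0$ would then force $x_+=1$. For $x_0\ge1$ the optimal ranking is the *ascending* degree order.

The loss can be arbitrarily large. Let $\hat\beta\to\infty$ and take $\hat\alpha$ small.

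- The optimum has $x_+=1$ and $1-\hat\alpha x_-=(1-\hat\alpha)e^{\hat\alpha}$. It keeps a fraction $x_-^2\sim\hat\alpha^2/4$ of the links.
- Hub-first removal has $1-\hat\alpha x_+=e^{-\hat\alpha}$. It keeps a fraction $1-x_+^2\sim\hat\alpha$.

The ratio is asymptotic to $4\sigma m/a$, which is unbounded.

It remains to treat sparse layers at weak coupling. Here a deterministic bound holds for every size and every realization.

**Theorem 5.** *Suppose that the nodes can be ordered so that each has at most $m$ edges to older nodes. For any $0<\gamma<\beta$, the set of all nodes with*

$$
d_i>\alpha+2m+\gamma+\alpha m/\gamma
$$

*is removable.*

*Proof.* We use a discrete Hardy inequality of the kind studied in Ref. [22]. On an edge joining an older node $i$ to a younger node $j$,

$$
(v_i-v_j)^2\ge\frac{\gamma}{m+\gamma}v_i^2-\frac{\gamma}{m}v_j^2 .
$$

Summing over edges gives $L\succeq\operatorname{diag}(\ell_i)$, with $\ell_i=\gamma\max(d_i-m,0)/(m+\gamma)-\gamma$. We have $\ell_i+\beta>0$ at every node, and $\ell_i>\alpha$ above the stated degree. ∎

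For $\sigma<b^2/(am)$ we may take $\gamma=\sqrt{\alpha m}$. All nodes with degree above $\alpha+2\sqrt{\alpha m}+2m$ can then be de-multiplexed together, while no node with degree at most $\alpha$ belongs to a removable set. On SF layers with any fixed $m$, hub-first removal is thus asymptotically optimal as $\sigma\to0$, and

$$
\frac{r^*}{N}=m(m+1)\frac{\sigma^2}{a^2}\left[1+O(\sqrt\sigma)\right]. \tag{10}
$$

By contrast, suppose that a fraction $\pi_0$ of the nodes has $d_i\le\alpha$. A uniformly random set of $j$ nodes is then removable with probability at most $(1-\pi_0)^j$. The same bound applies when nodes are ranked by their degree in a randomly labeled relay layer.

## III. Discussion

The observation that hubs can be de-multiplexed has been turned into quantitative laws, valid for any relay and any number of layers. At strong intra-layer coupling, every large connected graph tolerates the same fraction $q$ of removals. At large degrees, Eq. (5) gives the best guarantee that the degrees alone can provide, and Eq. (7) gives the optimal order on uncorrelated layers. The hub-first rule is optimal there for $b\le a$, and it can fail badly otherwise. Since $K(R)$ is also the matrix of pinning control with finite gain, Theorems 2–5 apply to that problem too.

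These results concern global synchronization, and the criterion is proved necessary only for dominated oscillators. The $z$-coupled Rössler oscillators of Ref. [2] do not satisfy (H), so the agreement with those simulations is qualitative. Synchronization on a particular attractor may survive more removals than the global state does.

The same distinction applies to the decrease of the threshold with $\sigma$ reported in Ref. [2]. In a full multiplex, the states that are uniform within each layer form an invariant set on which $\sigma$ plays no role. Intra-layer coupling therefore cannot push the global threshold below that of a single chain of replicas. Finding the optimal de-multiplexing for an individual chaotic attractor remains open.
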